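\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\Tm}{T_{\max}}
\newcommand{\cyl}{\mathcal{C}}

\begin{document}

\title{\large\bf Critical exponents for blow-up in a haptotaxis model of angiogenesis with unsaturated matrix production}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the haptotaxis system
$$
\left\{\begin{array}{ll}
p_t=\Delta p-\theta\,\nabla\cdot\Big(\dfrac pw\nabla w\Big)+\kappa p-\lambda p^2, & x\in\Omega,\ t>0,\\[2mm]
w_t=p, & x\in\Omega,\ t>0,
\end{array}\right.
$$
in a bounded smooth domain $\Omega\subset\mathbb R^N$, with $\theta>0$ and $\kappa,\lambda\ge0$. It combines the Othmer--Stevens model with the logistic kinetics used in models of angiogenesis. For $\lambda=0$ we prove, in every dimension and every domain, that all classical solutions are global if and only if $\theta\le1+\frac2N$. For $\lambda>0$ and $N\le3$, all solutions are global if and only if $\theta\le1+\frac4N$. For $\lambda>0$ and $N\ge4$ they are global if $\theta\le2$. Global existence, which requires no smallness or symmetry, follows from a pointwise monotonicity formula. The blow-up solutions are constructed by prescribing the final profile of $w$.
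\end{abstract}

\noindent{\bf\em Key words:} Angiogenesis, haptotaxis, reinforced random walk, global existence, blow-up, critical exponent

\noindent{\bf\em Mathematics Subject Classification:} 35A01, 35B33, 35B44, 35Q92, 92C17

\section{Introduction}

Tumor angiogenesis begins when endothelial cells leave an existing vessel and move into the surrounding tissue. On their way they deposit fibronectin, a matrix protein that does not diffuse, and they move preferentially toward places where it is abundant. Each cell thus reinforces the track it is using. This feedback enters the model of Anderson and Chaplain \cite{AC}. It is also the central mechanism in the reinforced random walk models of Othmer and Stevens \cite{OS} and of Levine, Sleeman and Nilsen-Hamilton \cite{LSN}; in the latter, the onset of a capillary is associated with aggregation of cells. A basic question is how strong the feedback must be to create a singularity.

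Morales-Rodrigo and Tello \cite{MT} and Pang and Wang \cite{PW} studied the following version of the Anderson--Chaplain model, for the cell density $p$, an angiogenic factor $c$ and the fibronectin concentration $w$:
\begin{equation}\label{pw}
\left\{\begin{array}{l}
p_t=\Delta p-\nabla\cdot\Big(p\big(\frac{\alpha}{1+c}\nabla c+\rho\nabla w\big)\Big)+\lambda p(1-p),\\[1mm]
c_t=\Delta c-c-\mu pc,\qquad w_t=\gamma p(1-w).
\end{array}\right.
\end{equation}
For $N\le2$ it is shown in \cite{PW} that solutions are bounded, and that they approach $(1,0,1)$ if $w_0>1-\frac1\rho$; see \cite{XW} for a related system. For the prototype of the chemotactic part of \eqref{pw}, global regularity in all dimensions was recently obtained by Shi, Wang and Yang \cite{SWY}. On the haptotactic side, the analysis of \eqref{pw} depends on the saturation of $w$. If $w_0<1$, then $u=-\frac1\gamma\ln(1-w)$ satisfies $u_t=p$, and the potential $\rho w=\rho(1-e^{-\gamma u})$ is a \emph{bounded} function of the accumulated cell density $u$.

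In this paper we keep haptotaxis and proliferation, omit $c$, and remove the saturation. With the logarithmic potential of \cite{OS}, this leads to
\begin{equation}\label{sys}
\left\{\begin{array}{ll}
p_t=\Delta p-\theta\,\nabla\cdot\big(\frac pw\nabla w\big)+\kappa p-\lambda p^2, & x\in\Omega,\ t>0,\\[1mm]
w_t=p, & x\in\Omega,\ t>0,\\[1mm]
\partial_\nu p-\theta\frac pw\,\partial_\nu w=0, & x\in\partial\Omega,\ t>0,\\[1mm]
p(x,0)=p_0(x),\quad w(x,0)=w_0(x), & x\in\Omega,
\end{array}\right.
\end{equation}
where $\Omega\subset\mathbb R^N$, $N\ge1$, is a bounded smooth domain, $\theta>0$ and $\kappa,\lambda\ge0$. We assume throughout that
\begin{equation}\label{data}
\left\{\begin{array}{l}
p_0,w_0\in C^{2+\beta}(\Ob)\ \text{for some }\beta\in(0,1),\\[1mm]
p_0\ge0,\ \ p_0\not\equiv0,\ \ w_0>0\text{ in }\Ob,\qquad \partial_\nu p_0=\partial_\nu w_0=0\text{ on }\partial\Omega .
\end{array}\right.
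\end{equation}

The choice $\kappa=\lambda$ gives the kinetics of \eqref{pw}, and two other familiar models reduce to \eqref{sys}. The first has sensitivity $\chi/w$ and production $w_t=pw^n$ with $n<1$. Replacing $w$ by $w^{1-n}/(1-n)$ gives \eqref{sys} with $\theta=\chi/(1-n)$. The second has no cell kinetics and $w_t=p-\kappa w$; it is the logarithmic Keller--Segel system without signal diffusion. Multiplying $p$ and $w$ by $e^{\kappa t}$ gives \eqref{sys} with $\lambda=0$.

Let us review what is known without cell kinetics. For $\theta\le1$, global existence follows from the maximum principle; see \cite{YCL}. Levine and Sleeman \cite{LS} found explicit one-dimensional blow-up solutions for $w_t=pw$, which corresponds to $\theta=\infty$. The closest earlier work is that of Kang, Stevens and Vel\'azquez \cite{KSV}. They studied Dirac mass formation from suitably concentrated data for $N=1$, where $\theta=3$ separates aggregation in infinite time from aggregation in finite time. In higher dimensions, the value $1+\frac2N$ is suggested by the formal asymptotics of Stevens and Vel\'azquez \cite{SV1,SV2}. Ahn and Kang \cite{AK} gave conditions on the parameters and the data for global existence and for blow-up. Sugiyama, Tsutsui and Vel\'azquez \cite{STV} constructed global solutions for small data in $\mathbb R^N$, $N\ge3$.

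We know of no published result that excludes finite-time blow-up for all data for some $\theta>1$, or that identifies the effect of the logistic term. Put
$$
q:=1\quad\text{if }\lambda=0,\qquad\qquad q:=2\quad\text{if }\lambda>0 .
$$
Our first result gives global existence up to and including the exponent $1+\frac{2q}N$.

\begin{theorem}\label{th1}
Let $N\ge1$. Suppose that $\theta\le1+\frac{2q}N$, or that $\lambda>0$ and $\theta\le2$. Then for all data satisfying \eqref{data}, problem \eqref{sys} has a unique global classical solution. If $\kappa=\lambda=0$, there is $C>0$ such that for all $t\ge0$
\begin{equation}\label{growth}
\|w(\cdot,t)\|_{L^\infty(\Omega)}\le
\begin{cases}
C(1+t)^{\frac{2}{2-N(\theta-1)}}&\text{if }1<\theta<1+\frac2N,\\
Ce^{Ct}&\text{if }\theta=1+\frac2N.
\end{cases}
\end{equation}
\end{theorem}

Our second result shows that beyond this exponent blow-up occurs in every domain, at any prescribed point and time.

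\begin{theorem}\label{th2}
Let $\theta>1+\frac{2q}N$, and assume $N\le3$ if $\lambda>0$.

{\rm(i)} Let $x_0\in\Omega$, $T>0$ and
\begin{equation}\label{tau}
\max\Big\{N-2,\ \frac2{\theta-1}\Big\}<\tau<\frac Nq .
\end{equation}
Then there are data satisfying \eqref{data} for which the solution of \eqref{sys} has maximal existence time $T$. Both $p$ and $w$ are unbounded, both stay bounded outside any neighborhood of $x_0$, and for all $x$ near $x_0$
$$
w(x,t)\nearrow|x-x_0|^{-\tau}\qquad\text{as }t\nearrow T.
$$

{\rm(ii)} If in addition $(N-2)\theta<N$, then finite-time blow-up also occurs for some data that satisfy \eqref{data} and belong to $C^\infty(\Ob)$.
\end{theorem}

Under the hypotheses of Theorem \ref{th2}, the interval \eqref{tau} is nonempty, and the extra condition in (ii) holds for $\theta$ close to $1+\frac{2q}N$. Hence, in every bounded smooth domain,
$$
\text{all solutions are global}\iff
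\begin{cases}
\theta\le1+\frac2N&(\lambda=0,\ N\ge1),\\[1mm]
\theta\le1+\frac4N&(\lambda>0,\ N\le3),
\end{cases}
$$
and these thresholds cannot be raised by restricting to smooth data. In particular, quadratic damping shifts the threshold by an amount independent of its strength, but it does not prevent blow-up even for $N=1$.

The main difficulty is that $w$ gains no spatial regularity from its equation. We describe the ideas that overcome this.

For Theorem \ref{th1}, we show that when $\theta\ge1$ the quantity
\begin{equation}\label{Q}
Q:=\frac1{w^\theta}\Big(p-\Delta w+\frac\theta2\,\frac{|\nabla w|^2}w\Big)
\end{equation}
is nonincreasing in time at every point, up to a bounded term. Thus $w_t\le\Delta w+Kw^\theta$, so $w$ is a subsolution of Fujita's equation \cite{Fu}. We have an $L^q$ bound for $w$, and $1+\frac{2q}N$ is the exponent for which this norm is invariant under the scaling of that equation. The critical case is reached because $w$ also increases in time. One-sided bounds for $\Delta w$ were used earlier by Tao and Winkler \cite{TW}, for a matrix that is degraded by a diffusing enzyme.

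For Theorem \ref{th2}, we prescribe $p/w^\theta$ at time $0$ and $w$ at time $T$, and solve this mixed problem by Leray--Schauder degree. The essential estimate shows that the resulting $w_0$ stays regular as the final profile becomes singular. Constructing solutions from the singular time is a familiar device for reversible equations \cite{Me}. It is available here because the equation for $w$, unlike that for $p$, can be integrated backward.

\section{Proof of Theorem 1.1}

We use the following standard facts on the Neumann heat semigroup (see, e.g., \cite{Wi}).

\begin{lemma}\label{heat}
The semigroup $(e^{t\Delta})_{t\ge0}$ preserves order and constants, and
$\|e^{t\Delta}u\|_{L^\infty(\Omega)}\le Ct^{-N/2}\|u\|_{L^1(\Omega)}$ for $0<t\le1$.
\end{lemma}

As is customary for haptotaxis systems \cite{FT,MT}, we put $z:=p/w^\theta$. Then \eqref{sys} becomes
\begin{equation}\label{zeq}
z_t=\Delta z+\theta\frac{\nabla w}w\cdot\nabla z+\kappa z-(\theta w^{\theta-1}+\lambda w^\theta)z^2,\qquad w_t=w^\theta z,\qquad\partial_\nu z=0 .
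\end{equation}

\begin{lemma}\label{local}
Assume \eqref{data}. There are $\Tm\in(0,\infty]$ and a unique solution of \eqref{sys} with $p,w\in C^{2+\beta,1+\beta/2}(\Ob\times[0,T])$ for all $T<\Tm$. It satisfies $p\ge0$, $w\ge w_0$ and $\partial_\nu w=0$. If $\Tm<\infty$, then $\|p(\cdot,t)\|_{C^{2+\beta}}+\|w(\cdot,t)\|_{C^{2+\beta}}$ is unbounded on $(0,\Tm)$.
\end{lemma}

\begin{proof}
This is the usual contraction argument (cf.\ \cite{FT,MT}). Take $\tilde z$ in the unit ball about $z_0$ in $C^{1+\beta,(1+\beta)/2}(\Ob\times[0,T])$. For small $T$, the equation $w_t=w^\theta\tilde z$ determines $w$ in the same space, so $\nabla w/w\in C^{\beta,\beta/2}$. Solve the first equation of \eqref{zeq} with $z^2$ replaced by $\tilde zz$. Schauder theory \cite[Ch.~IV]{LSU} bounds $z$ in $C^{2+\beta,1+\beta/2}$, and likewise for differences. Passing to the weaker norm gains a positive power of $T$. Hence $\tilde z\mapsto z$ is a contraction for a time that depends only on the norms of the data and on $\min w_0$. The regularity of $w$ and the condition $\partial_\nu w=0$ follow from
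\begin{equation}\label{ode}
\int_{w_0(x)}^{w(x,t)}h^{-\theta}\,dh=\int_0^tz(x,s)\,ds .
\end{equation}
Nonnegativity follows from the maximum principle.
\end{proof}

By \eqref{ode}, $\nabla w$ and $D^2w$ are continuously differentiable in time. We write $M(t):=\max_{\Ob}w(\cdot,t)$, which is continuous and nondecreasing.

\begin{lemma}\label{basic}
For $t<\Tm$,
\begin{equation}\label{mass}
0\le z\le e^{\kappa t}\|z_0\|_{L^\infty(\Omega)},\qquad
\int_\Omega p(\cdot,t)+\lambda\int_0^t\!\!\int_\Omega p^2\le e^{\kappa t}\int_\Omega p_0 .
\end{equation}
Moreover, $\sup_{t<T}\int_\Omega w^q(\cdot,t)<\infty$ for every finite $T\le\Tm$.
\end{lemma}

\begin{proof}
Apply the maximum principle to \eqref{zeq}, and integrate the equation for $p$. The last claim follows from $w=w_0+\int_0^tp$, with the Cauchy--Schwarz inequality if $q=2$.
\end{proof}

The next identity is the key to this section.

\begin{lemma}\label{mono}
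The function $Q$ defined in \eqref{Q} satisfies
\begin{equation}\label{Qt}
Q_t=-\frac{\theta p^2}{w^{\theta+1}}-\frac{\theta(\theta-1)}2\,\frac{p|\nabla w|^2}{w^{\theta+2}}+\kappa z-\frac{\lambda p^2}{w^\theta}.
\end{equation}
\end{lemma}

\begin{proof}
Let $f=\kappa p-\lambda p^2$ and $P=w^\theta Q$. Since $w_t=p$,
\begin{align*}
(p-\Delta w)_t&=-\theta\frac{\nabla p\cdot\nabla w}w-\theta\frac{p\Delta w}w+\theta\frac{p|\nabla w|^2}{w^2}+f,\\
\Big(\frac\theta2\frac{|\nabla w|^2}w\Big)_t&=\theta\frac{\nabla p\cdot\nabla w}w-\frac\theta2\frac{p|\nabla w|^2}{w^2}.
\end{align*}
The terms containing $\nabla p$ cancel in the sum, and therefore
$$
P_t=\frac{\theta p}w\Big(-\Delta w+\frac{|\nabla w|^2}{2w}\Big)+f
=\frac{\theta p}w\Big(P-p-\frac{\theta-1}2\frac{|\nabla w|^2}w\Big)+f .
$$
As $Q_t=w^{-\theta}(P_t-\theta pP/w)$, this is \eqref{Qt}.
\end{proof}

A first consequence is an extensibility criterion that involves no derivatives.

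\begin{lemma}\label{ext}
If $\Tm<\infty$, then $M(t)\to\infty$ as $t\nearrow\Tm$.
\end{lemma}

\begin{proof}
Suppose that $w$ is bounded. Then so is $p$, by \eqref{mass}. The function $v:=\int_1^wh^{-\theta/2}dh$ is bounded, satisfies $\partial_\nu v=0$, and solves
$$
\Delta v=w^{-\theta/2}(p-w^\theta Q).
$$
By \eqref{Qt}, $|\Delta v(x,t)|\le C+C\int_0^t|\nabla v(x,s)|^2ds$. Let $n\in(1,\infty)$. Elliptic regularity and the Gagliardo--Nirenberg inequality $\|\nabla v\|_{L^{2n}}^2\le C\|v\|_{L^\infty}\|v\|_{W^{2,n}}$ give
$$
\|v(\cdot,t)\|_{W^{2,n}(\Omega)}\le C+C\int_0^t\|v(\cdot,s)\|_{W^{2,n}(\Omega)}\,ds .
$$
By Gronwall's lemma with $n$ large, $w(\cdot,t)$ is bounded in $C^{1+\beta}(\Ob)$. Since $w_t$ is bounded, interpolation shows that $\nabla w\in C^{\beta,\beta/2}(\Ob\times[0,\Tm])$. Parabolic $L^n$ estimates and then Schauder estimates for \eqref{zeq} bound $z$ in $C^{2+\beta,1+\beta/2}$ up to $\Tm$. Now \eqref{ode} bounds $w(\cdot,t)$ in $C^{2+\beta}$, which contradicts Lemma \ref{local}.
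\end{proof}

Let $\theta>1$, and let $T\le\Tm$ be finite. By \eqref{Qt} and \eqref{mass}, there is $K\ge1$ such that
\begin{equation}\label{QK}
Q(x,t)+\lambda\int_0^t\frac{p^2}{w^\theta}(x,s)\,ds\le K\qquad\text{in }\Ob\times[0,T).
\end{equation}
If $\kappa=0$, then $K$ is independent of $T$. This bound forces every peak of $w$ to have a definite width.

\begin{lemma}\label{level}
There is $c=c(K,M(0),\theta,\Omega)>0$ such that for $t<T$ and $M(0)\le h\le M(t)$,
\begin{equation}\label{lev}
\big|\{x\in\Omega:\ w(x,t)>h/4\}\big|\ge c\,h^{-\frac N2(\theta-1)} .
\end{equation}
\end{lemma}

\begin{proof}
Choose $t'\le t$ with $M(t')=h$, and put $u=w(\cdot,t')$. By \eqref{QK}, $\Delta u\ge-Kh^\theta$. With $r:=\min\{1,h^{1-\theta}/(2K)\}$ we obtain
$$
e^{r\Delta}u=u+\int_0^re^{s\Delta}\Delta u\,ds\ge u-\frac h2 .
$$
On the other hand, $u\le\frac h4+h\mathbf 1_{\{u>h/4\}}$. At a maximum point of $u$, Lemma \ref{heat} therefore gives
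$$
\frac h2\le\frac h4+Chr^{-N/2}\,|\{u>h/4\}| .
$$
Since $r\ge ch^{1-\theta}$ and $w(\cdot,t)\ge u$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
By Lemma \ref{ext}, it suffices to bound $M$ on $[0,T)$ for each finite $T\le\Tm$. For $\theta\le1$ this follows from \eqref{ode} and \eqref{mass}.

Let $1<\theta\le1+\frac{2q}N$. By \eqref{lev} and the layer cake formula,
\begin{equation}\label{cake}
\int_\Omega w^q(\cdot,t)\ge c\int_{M(0)}^{M(t)}h^{q-1-\frac N2(\theta-1)}\,dh .
\end{equation}
The left side is bounded by Lemma \ref{basic}. The exponent on the right is at least $-1$, so $M$ is bounded. If $\kappa=\lambda=0$, then $c$ is independent of $T$ and the left side equals $\int_\Omega w_0+t\int_\Omega p_0$. This gives \eqref{growth}.

Finally, let $\lambda>0$ and $1<\theta\le2$, and let $x\in\Ob$ be a maximum point of $w(\cdot,t)$. Then $\nabla w=0$ and $\Delta w\le0$ at $(x,t)$; this also holds for $x\in\partial\Omega$, because $\partial_\nu w=0$. Hence $Q(x,t)\ge0$, and \eqref{QK} yields
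$$
\int_{w_0(x)}^{M(t)}h^{-\theta/2}\,dh=\int_0^t\frac{p}{w^{\theta/2}}(x,s)\,ds\le\Big(\frac{KT}\lambda\Big)^{1/2}.
$$
Since $\theta\le2$, this bounds $M$.
\end{proof}

\begin{remark}
For any solution with $\Tm<\infty$, the final profile $w(\cdot,\Tm)$ belongs to $L^q(\Omega)$ and satisfies \eqref{lev} for all large $h$. A single singularity of the form $|x-x_0|^{-\tau}$ is therefore possible only if $\frac2{\theta-1}\le\tau<\frac Nq$. Thus \eqref{tau} is optimal, apart from the left endpoint and the restriction $\tau>N-2$.
\end{remark}

\section{Proof of Theorem 1.2}

We may assume $x_0=0$. Set
$$
\sigma:=\frac\theta{\theta-1},\qquad y:=\frac{w^{1-\theta}}{\theta-1},\qquad a:=w^\theta=\big((\theta-1)y\big)^{-\sigma}.
$$
Then $p=az$, and \eqref{zeq} reads
\begin{equation}\label{yz}
y_t=-z,\qquad z_t=Lz+\kappa z-\Big(\frac\sigma y+\lambda a\Big)z^2,\qquad\partial_\nu z=\partial_\nu y=0,
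\end{equation}
where
$$
Lz:=\Delta z-\sigma\frac{\nabla y}y\cdot\nabla z=\frac1a\nabla\cdot(a\nabla z).
$$
Blow-up of $w$ means that $y$ reaches zero.

Let $k\ge2$ be such that $\tau:=k(\sigma-1)=k/(\theta-1)$ satisfies
\begin{equation}\label{k}
N-2<\tau<N/q .
\end{equation}
In part (i) of the theorem, $k=(\theta-1)\tau>2$. In part (ii), $k=2$. Put
$$
g:=\tau-N+2\in(0,2),\qquad\text{so that}\qquad k\sigma-N=k-2+g .
$$
Since $q\tau<N$, we can choose $b$ with $k+g<b<k+2-(q-1)\tau$. We then set $m:=\frac12\big(b-2+k+(q-1)\tau\big)$. These numbers satisfy
\begin{equation}\label{bm}
k\sigma-\frac Nq<m<k<b,\qquad 2m-k-(q-1)\tau=b-2 .
\end{equation}
The length scale at a point $(x,t)$ will be
$$
R:=y^{1/k}.
$$

\subsection{Estimates on the intrinsic scale}

Fix $T>0$, $K\ge1$ and $\beta\in(0,1)$. In this subsection $(y,z)$ is a positive classical solution of \eqref{yz} on $\Ob\times[0,T_1]$, with $T_1\le T$, such that
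\begin{equation}\label{A}
y\le K,\quad|\nabla y|\le KR^{k-1},\quad|D^2y|\le KR^{k-2},\quad z\le R^{k-2},\quad y|_{\partial\Omega}\ge\frac1K .
\end{equation}
We also assume that for some $\delta\in(0,1]$,
\begin{equation}\label{B}
R(x,0)\ge\frac{|x|}K,\qquad|D^iz(x,0)|\le K\delta R(x,0)^{m-i}\quad(i=0,1,2,3).
\end{equation}
The constants $c$ and $C$ depend on $K$, $T$, $\Omega$ and the parameters. They do not depend on $\delta$, $T_1$ or $\min y$.

\begin{lemma}\label{en}
With $\vartheta:=g/(2k)\in(0,1)$, we have
\begin{equation}\label{energy}
\sup_{t\le T_1}\int_\Omega p+\lambda\int_0^{T_1}\!\!\int_\Omega p^2+\int_0^{T_1}\!\!\int_\Omega az^{\vartheta-1}|\nabla z|^2\le C\delta
\end{equation}
and $\lambda p\le CR^{-2}$.
\end{lemma}

\begin{proof}
By \eqref{B} and \eqref{bm}, $\int_\Omega p_0\le C\delta\int_\Omega|x|^{m-k\sigma}\le C\delta$. So \eqref{mass} bounds the first two terms. Since $a_t=\sigma az/y$,
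\begin{align*}
\frac d{dt}\int_\Omega az^{1+\vartheta}={}&-\vartheta(1+\vartheta)\int_\Omega az^{\vartheta-1}|\nabla z|^2-\vartheta\sigma\int_\Omega\frac{az^{2+\vartheta}}y\\
&+(1+\vartheta)\int_\Omega az^{1+\vartheta}(\kappa-\lambda p).
\end{align*}
Integration in time bounds the third term.

If $\lambda>0$, let $Z=Ay^{\sigma-2/k}=AR^{k\sigma-2}$. By \eqref{A},
$$
Z_t-LZ-\kappa Z+\lambda aZ^2\ge(c\lambda A^2-CA)R^{k\sigma-4}\ge0
$$
for large $A$. Also $z\le Z$ at $t=0$ for large $A$, because $m>k\sigma-\frac N2>k\sigma-2$. Regard $y$ as a given coefficient in the equation for $z$. The comparison principle then gives $z\le Z$, that is, $p\le CR^{-2}$.
\end{proof}

By \eqref{A}, $|\nabla R|\le C$ and $-1\le(R^2)_t\le0$. Hence there is a small $c_0>0$ such that, with $r=r(x,t):=c_0R(x,t)$, the ratio $R/R(x,t)$ lies in $[\frac12,2]$ on the cylinder
$$
\cyl_r:=(B_r(x)\cap\Omega)\times\big((t-r^2)_+,\,t\big].
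$$
An asterisk will indicate a H\"older norm taken after rescaling space by $r$ and time by $r^2$. We put
$$
\mathcal N(x,t):=R\,|\nabla z|+R^2|D^2z|+R^{2+\beta}\,[D^2z(\cdot,t)]_{C^\beta(B_{r/4}(x)\cap\Omega)} ,
$$
with $R$, $\nabla z$ and $D^2z$ in the first two terms evaluated at $(x,t)$.

\begin{lemma}\label{sch}
For all $(x,t)$,
\begin{equation}\label{loc1}
\|z\|^*_{C^{2+\beta,1+\beta/2}(\cyl_{r/4})}\le C\delta R(x,t)^{k-2+g}.
\end{equation}
If $t>r^2$, then also
\begin{equation}\label{loc2}
\mathcal N(x,t)\le\frac C{r^{N+2}}\iint_{\cyl_r}G,\qquad G:=R|\nabla z|+R^2\Big(\frac{z^2}y+z+\lambda pz\Big).
\end{equation}
\end{lemma}

\begin{proof}
In the rescaled variables the equation for $z$ is
\begin{equation}\label{resc}
z_t-\Delta z+B\cdot\nabla z=F,\qquad F=r^2\Big(\kappa-\frac{\sigma z}y-\lambda az\Big)z,
\end{equation}
where $B$ is the rescaling of $\sigma r\nabla y/y$. By \eqref{A}, the rescaled function $y/y(x,t)$ is bounded above and below, bounded in $C^2$ in space, and Lipschitz in time. Its gradient is therefore $\frac12$-H\"older in time, and $B$ is bounded in $C^{\beta,\beta/2}$. By \eqref{A} and Lemma \ref{en}, $|F|\le Cz$.

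We apply the local $L^n$ and Schauder estimates of \cite[Ch.~IV]{LSU}, in their Neumann versions if the cylinder meets $\partial\Omega$. By \eqref{A}, this happens only when $r\ge c$. Let
$$
\bar z:=r^{-N-2}\iint_{\cyl_r}z .
$$
Let $\bar z_0:=\delta R(x,t)^m$ if $t\le r^2$, and $\bar z_0:=0$ otherwise. By \eqref{B}, $C\bar z_0$ controls the rescaled initial values whenever the cylinder reaches $t=0$. The $L^n$ estimates give
$$
\|z\|^*_{C^{\beta,\beta/2}(\cyl_{3r/4})}\le C(\bar z+\bar z_0).
$$
Consequently, with $y$ and $a$ evaluated at $(x,t)$,
\begin{equation}\label{F}
\|F\|^*_{C^{\beta,\beta/2}(\cyl_{3r/4})}\le Cr^2\Big(1+\Big(\frac1y+\lambda a\Big)\sup_{\cyl_{3r/4}}z\Big)(\bar z+\bar z_0)\le C(\bar z+\bar z_0).
\end{equation}
By \eqref{energy}, $\bar z\le C\delta R^{k\sigma-N}$, and $m>k\sigma-N$. Schauder's estimate now yields \eqref{loc1}.

Let $t>r^2$. Then $\sup_{\cyl_{3r/4}}z\le C\bar z$. By Jensen's inequality, the middle expression in \eqref{F} is at most $Cr^{-N-2}\iint_{\cyl_r}G$.

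It remains to remove a constant from $z$; we work in the rescaled variables. Testing \eqref{resc} with a fixed spatial cutoff shows that the corresponding weighted mean of $z$ varies in time by at most $C(\|\nabla z\|_{L^1}+\|F\|_{L^1})$, with norms over $\cyl_{3r/4}$. By Poincar\'e's inequality, there is then a constant $\zeta$ such that $\|z-\zeta\|_{L^1(\cyl_{r/2})}$ obeys the same bound. The function $z-\zeta$ solves \eqref{resc} with the same $F$. Applying the local Schauder estimate to it gives \eqref{loc2}.
\end{proof}

The next lemma is the central estimate. It says that the total change of the derivatives of $y$ is small on the intrinsic scale, however close to zero $y$ becomes.

\begin{lemma}\label{rigid}
For $x\in\Ob$, $t\le T_1$ and $i=1,2$,
\begin{equation}\label{int}
\int_t^{T_1}|D^iz(x,s)|\,ds\le C\delta^{1/2}R(x,t)^{k-i+g/4}.
\end{equation}
If $\beta<k-2$, then $\int_t^{T_1}D^2z(\cdot,s)\,ds$ is bounded in $C^\beta(\Ob)$ by a constant $C$.
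\end{lemma}

\begin{proof}
Fix $x$. For $j\in\mathbb Z$, put $R_j=2^{-j}$ and $I_j=\{t\le T_1:R_j/2<R(x,t)\le R_j\}$. This set is empty unless $R_j\le C$. We claim that
\begin{equation}\label{epoch}
\int_{I_j}\mathcal N(x,t)\,dt\le C\delta^{1/2}R_j^{k+g/4}.
\end{equation}
The times in $I_j$ with $t\le r^2$ have measure at most $CR_j^2$. By \eqref{loc1}, they contribute at most $C\delta R_j^{k+g}$.

For the other times, $\cyl_r$ is contained in
$$
E_j:=\{(x',t')\in\Omega\times[0,T_1]:\ |x'-x|<c_0R_j,\ R_j/4\le R(x',t')\le2R_j\}.
$$
By \eqref{loc2} and Fubini's theorem, they contribute at most $CR_j^{-N}\iint_{E_j}G$. We have $|E_j|\le CR_j^N$. Since $z=-y_t$ and $y\le CR_j^k$ on $E_j$, we also have
\begin{equation}\label{budget}
\iint_{E_j}z\le CR_j^{N+k},\qquad\text{and hence}\qquad\iint_{E_j}z^{1-\vartheta}\le CR_j^{N+k(1-\vartheta)} .
\end{equation}
On $E_j$ we have $a\ge cR_j^{-k\sigma}$. The Cauchy--Schwarz inequality and \eqref{energy} therefore give
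$$
R_j^{1-N}\iint_{E_j}|\nabla z|\le CR_j^{1-N}\big(\delta R_j^{k\sigma}\big)^{\frac12}\big(R_j^{N+k(1-\vartheta)}\big)^{\frac12}=C\delta^{1/2}R_j^{k+g/4}.
$$
By \eqref{loc1}, $z\le C\delta R_j^{k-2+g}$ on $E_j$. Combining this with \eqref{budget} gives
\begin{align*}
R_j^{2-N}\iint_{E_j}\frac{z^2}y&\le C\delta R_j^{k+g},\\
R_j^{2-N}\iint_{E_j}z&\le CR_j^{2-N}\big(R_j^{N+k}\big)^{\frac12}\big(\delta R_j^{N+k-2}\big)^{\frac12}=C\delta^{1/2}R_j^{k+1}.
\end{align*}
Finally, $pz=p^2/a$, so \eqref{energy} gives
$$
R_j^{2-N}\lambda\iint_{E_j}pz\le C\delta R_j^{2-N+k\sigma}=C\delta R_j^{k+g}.
$$
This proves \eqref{epoch}. Since $R(x,\cdot)$ is nonincreasing, summing over the $j$ with $R_j<2R(x,t)$ gives \eqref{int}.

For the last assertion, let $h=|x-x'|$. The times $s$ with $r(x,s)>4h$ contribute at most $Ch^\beta\sum_{R_j\le C}R_j^{k-2-\beta}\le Ch^\beta$ to the integral of $|D^2z(x,s)-D^2z(x',s)|$, by \eqref{epoch}. The remaining times form a final interval, on which $R(x,s)+R(x',s)\le Ch$. By \eqref{int}, they contribute at most $Ch^{k-2}\le Ch^\beta$.
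\end{proof}

We also need a lower bound for $z$, which ensures that $y$ decreases fast enough to reach zero.

\begin{lemma}\label{sub}
Let $H\in C^{2,1}(\Ob\times[0,T_1])$ and $\ell\in C^1([0,T_1])$ be positive and nonincreasing in $t$. Suppose that $\partial_\nu H=0$, that $R/K\le H\le KR$ and $\ell\le KR$, and that
\begin{equation}\label{LH}
LH^b\ge\frac1KH^{b-2}-KH^b .
\end{equation}
There is $\delta_1>0$, with the same dependence as $C$, such that if $\delta\le\delta_1$ and $z=\delta(H^b+\ell^m)$ at $t=0$, then
$$
z(x,t)\ge\delta e^{-KT}\ell(t)^m\qquad\text{in }\Ob\times[0,T_1].
$$
\end{lemma}

\begin{proof}
Let $Z=\delta e^{-Kt}(H^b+\ell^m)$. By \eqref{LH},
$$
Z_t-LZ\le-\frac\delta Ke^{-Kt}H^{b-2}.
$$
We have $\frac\sigma y+\lambda a\le CR^{-k-(q-1)\tau}$ and $H^b+\ell^m\le CR^m$. Hence \eqref{bm} gives
$$
\Big(\frac\sigma y+\lambda a\Big)Z^2\le C\delta^2e^{-Kt}H^{b-2}.
$$
For small $\delta$, $Z$ is thus a subsolution of the equation for $z$, and so $z\ge Z$.
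\end{proof}

\subsection{Solutions with a prescribed final profile}

Let $k>2$, and fix $0<\beta<\min\{1,k-2\}$. Choose $\psi\in C^\infty(\Ob)$ that equals $|x|^2$ near $0$, is positive elsewhere, and is constant near $\partial\Omega$. Put
$$
\varphi:=\frac{\psi^{k/2}}{\theta-1}\in C^{2+\beta}(\Ob).
$$
Given $\varepsilon\in(0,1)$, we seek a solution of \eqref{yz} on $[0,T]$ with
\begin{equation}\label{mixed}
y(\cdot,T)=\varphi+\varepsilon,\qquad z(\cdot,0)=\delta\big(H(\cdot,0)^b+\ell(0)^m\big),
\end{equation}
where
\begin{equation}\label{Hl}
\ell(t):=R(0,t),\qquad H:=(\psi+\omega^2\ell^2)^{1/2},
\end{equation}
and $\omega\in(0,1)$ is a small constant. We look for it in the class
\begin{equation}\label{class}
|\nabla y-\nabla\varphi|\le\eta R^{k-1},\qquad|D^2y-D^2\varphi|\le\eta R^{k-2},\qquad z\le R^{k-2}.
\end{equation}

\begin{lemma}\label{apriori}
There are $\omega,\eta,\delta_0\in(0,1)$ and $K\ge1$, independent of $\varepsilon$, with the following property. Every positive solution of \eqref{yz}, \eqref{mixed}, \eqref{class} with $0<\delta\le\delta_0$ satisfies \eqref{A}, \eqref{B} and the hypotheses of Lemma \ref{sub}. Moreover, all three inequalities in \eqref{class} are strict.
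\end{lemma}

\begin{proof}
We have $y=\varphi+\varepsilon+\int_t^Tz\ge\varphi$. Also $\max y\le\max\varphi+1+T(\max y)^{1-2/k}$, so $y$ is bounded. Since $|D^i\varphi|\le C\varphi^{1-i/k}$ for $i=1,2$, the bounds \eqref{A} follow from \eqref{class}. In particular $|\nabla R|\le C$. Together with $R\ge c|x|$, this gives
\begin{equation}\label{comp}
c(\ell+|x|)\le R\le C(\ell+|x|),
\end{equation}
with constants independent of $\omega$ and $\eta$.

In a fixed ball where $\psi=|x|^2$,
$$
LH^b=bH^{b-2}\Big[N+(b-2)\frac{|x|^2}{H^2}-\sigma\frac{x\cdot\nabla y}y\Big],\qquad\frac{x\cdot\nabla y}y\le k\frac\varphi y+C\eta .
$$
If $|x|\le\sqrt\omega\,\ell$, then $\varphi/y\le C\omega$ by \eqref{comp}, so the bracket is at least $N-C(\omega+\eta)$. Otherwise $|x|^2/H^2\ge1-\omega$ and $\varphi/y\le1$, so the bracket is at least
$$
N+b-2-k\sigma-C(\omega+\eta)=b-k-g-C(\omega+\eta).
$$
Fix $\omega$ and $\eta$ so small that both lower bounds are positive. Outside the ball, $R$ and $H$ are bounded below, so $|LH^b|\le C$. Thus \eqref{LH} holds for large $K$.

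By \eqref{comp}, $H$ is comparable to $R$. Since $|D^iH|\le CH^{1-i}$ for $i\le3$ and $b>m$, we obtain \eqref{B} after enlarging $K$.

Finally, $D^iy-D^i\varphi=\int_t^TD^iz$ for $i=1,2$. By \eqref{int} and \eqref{loc1}, the inequalities \eqref{class} are strict if $\delta_0$ is small. We also take $\delta_0\le\delta_1$.
\end{proof}

\begin{lemma}\label{degree}
For each $\varepsilon\in(0,1)$, problem \eqref{yz}, \eqref{mixed} with $\delta=\delta_0$ has a positive classical solution that satisfies \eqref{class}.
\end{lemma}

\begin{proof}
Let $X=\{\zeta\in C^{2+\beta/2,1+\beta/4}(\Ob\times[0,T]):\partial_\nu\zeta=0\}$. For $\zeta\in X$, put
$$
y[\zeta]:=\varphi+\varepsilon+\int_t^T\zeta(\cdot,s)\,ds .
$$
Let $\mathcal O$ be the set of those $\zeta$ for which $\|\zeta\|_X<\Lambda$, $y[\zeta]>\varepsilon/2$, and $(y[\zeta],\zeta)$ satisfies \eqref{class} strictly on $\Ob\times[0,T]$. The number $\Lambda$ is chosen below. The set $\mathcal O$ is open and bounded, and it contains $0$.

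For $\zeta\in\overline{\mathcal O}$ and $\delta\in[0,\delta_0]$, form $a$, $L$, $\ell$ and $H$ from $y=y[\zeta]$. Let $z=\mathcal T_\delta(\zeta)$ solve the linear problem
$$
z_t=Lz+\Big(\kappa-\frac{\sigma\zeta}y-\lambda a\zeta\Big)z,\qquad\partial_\nu z=0,\qquad z(\cdot,0)=\delta\big(H(\cdot,0)^b+\ell(0)^m\big).
$$
The coefficients are bounded in $C^{\beta,\beta/2}$. The initial value is smooth and constant near $\partial\Omega$. By Schauder theory, the map $(\delta,\zeta)\mapsto\mathcal T_\delta(\zeta)$ is continuous into $X$ and has bounded range in $C^{2+\beta,1+\beta/2}$. It is therefore compact. Moreover, $\mathcal T_0\equiv0$.

Let $z\in\overline{\mathcal O}$ be a fixed point with $\delta>0$. By the maximum principle $z>0$, so $y[z]\ge\varepsilon$, and $(y[z],z)$ solves \eqref{yz}, \eqref{mixed}, \eqref{class}. By Lemma \ref{apriori}, the inequalities \eqref{class} are strict. Since $R\ge\varepsilon^{1/k}$, estimate \eqref{loc1} gives $\|z\|_X\le C_\varepsilon$, with $C_\varepsilon$ independent of $\Lambda$. Taking $\Lambda=C_\varepsilon+1$, we find that no fixed point lies on $\partial\mathcal O$. Hence
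$$
\deg(I-\mathcal T_{\delta_0},\mathcal O,0)=\deg(I,\mathcal O,0)=1,
$$
and $\mathcal T_{\delta_0}$ has a fixed point in $\mathcal O$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}\,{\rm(i)}]
Let $(y_\varepsilon,z_\varepsilon)$ be the solution given by Lemma \ref{degree}. All constants below are independent of $\varepsilon$.

By Lemma \ref{sub}, the function $s(t):=y_\varepsilon(0,t)=\ell(t)^k$ satisfies $-s'\ge cs^{m/k}$. Since $m<k$, integration from $t$ to $T$ and \eqref{comp} give
$$
y_\varepsilon(x,t)\ge c\,(T-t)^{\frac k{k-m}}\qquad\text{in }\Ob\times[0,T].
$$
By \eqref{loc1}, $z_\varepsilon$ is therefore bounded in $C^{2+\beta,1+\beta/2}(\Ob\times[0,T'])$ for each $T'<T$. By the last assertion of Lemma \ref{rigid}, $y_\varepsilon(\cdot,t)$ is bounded in $C^{2+\beta}(\Ob)$, uniformly in $t$. In addition,
$$
0<z_\varepsilon\le C,\qquad\varphi\le y_\varepsilon\le\varphi+\varepsilon+C(T-t),
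$$
and $z_\varepsilon(\cdot,0)\ge\delta_0\ell(0)^m\ge c$.

Along a sequence $\varepsilon\to0$, we obtain a classical solution $(y,z)$ of \eqref{yz} on $\Ob\times[0,T)$. Its initial values are positive, belong to $C^{2+\beta}(\Ob)$ and have zero normal derivative. Furthermore, $z$ is bounded and $y(\cdot,t)\searrow\varphi$ uniformly as $t\nearrow T$.

The corresponding pair $(p,w)$ solves \eqref{sys} with data satisfying \eqref{data}, and $w(\cdot,t)\nearrow\psi^{-\tau/2}$. Hence $\Tm=T$. Both $w$ and $p=w^\theta z$ are bounded away from the origin. Since $w_t=p$ and $w(0,t)\to\infty$, $p$ is unbounded.
\end{proof}

\subsection{Blow-up from smooth initial data}

For $k=2$, condition \eqref{k} is equivalent to $(N-2)\theta<N$ together with $\theta>1+\frac{2q}N$. In this case the same estimates can be used forward in time.

\begin{proof}[Proof of Theorem \ref{th2}\,{\rm(ii)}]
Take $k=2$, $T=1$ and $\psi$ as above. For $\varepsilon,\delta\in(0,1)$ let
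$$
y_0=\psi+\varepsilon,\qquad z_0=\delta\big(y_0^{b/2}+\varepsilon^{m/2}\big).
$$
The corresponding $p_0$ and $w_0$ are smooth and satisfy \eqref{data}. Consider an interval $[0,T_1]$, with $T_1\le1$ and $T_1<\Tm$, on which
\begin{equation}\label{boot}
|\nabla y-\nabla\psi|+|D^2y-D^2\psi|\le\eta,\qquad z\le1 .
\end{equation}
Let $\mathcal B$ be a fixed ball about $0$ in which $\psi=|x|^2$, and let $\eta$ be small. Then $y(x,t)-y(0,t)\ge\psi(x)-C\eta\ge c$ outside $\mathcal B$. Inside $\mathcal B$, the function $y(\cdot,t)$ is uniformly convex. It has a unique minimum point $\xi(t)$, which is $C^1$ in $t$ by the implicit function theorem. Taylor expansion about $\xi(t)$ gives
$$
|\nabla y|^2\le(4+C\eta)y,\qquad\Delta y\ge2N-C\eta\qquad\text{in }\mathcal B .
$$
Thus \eqref{A} and \eqref{B} hold with $K$ independent of $\varepsilon$ and $\delta$.

Put $H=\sqrt y$ and $\ell(t)=\sqrt{y(\xi(t),t)}$. Since $b<4$, we have in $\mathcal B$
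$$
LH^b=\frac b2H^{b-2}\Big[\Delta y-\Big(\sigma+1-\frac b2\Big)\frac{|\nabla y|^2}y\Big]\ge\frac b2H^{b-2}\big[2(b-2-g)-C\eta\big].
$$
As $b>2+g$, we can fix $\eta$ so small that \eqref{LH} holds for large $K$.

By \eqref{int} and \eqref{loc1}, the left sides in \eqref{boot} are at most $C\delta^{1/2}$. Fix $\delta\le\delta_1$ so small, independently of $\varepsilon$, that \eqref{boot} holds strictly at $t=0$ and $C\delta^{1/2}\le\eta/2$. By continuity, \eqref{boot} then holds for all $t<\min\{1,\Tm\}$.

Lemma \ref{sub} now shows that $s:=\ell^2=\min y$ satisfies
$$
s'=-z(\xi(t),t)\le-\delta e^{-K}s^{m/2},\qquad s(0)=\varepsilon .
$$
Recall that $m<2$. If $\varepsilon^{1-m/2}<(1-\frac m2)\delta e^{-K}$, then $s$ cannot remain positive until $t=1$. Hence $\Tm<1$.
\end{proof}

\begin{remark}
We leave three questions open.

1) For $\lambda>0$ and $N\ge4$, we do not know whether the condition $\theta\le2$ in Theorem \ref{th1} is necessary. The interval \eqref{k} is empty in that case.

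2) If $(N-2)\theta\ge N$, our blow-up data belong to the class \eqref{data}, but we have not shown that they can be taken in $C^\infty$.

3) Since $c\equiv0$ solves the second equation of \eqref{pw}, Theorem \ref{th2} also gives blow-up when that signal is added to \eqref{sys}. Theorem \ref{th1} does not cover $c\not\equiv0$.
\end{remark}

\end{document}
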